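\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pP}{\widetilde{\mathbb{P}}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\KLP}{\mathrm{KLP}}
\newcommand{\PKLP}{\mathrm{PKLP}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\qbin}[2]{\binom{#1}{#2}_{\!q}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GL}{GL}

\title{Earlier Exact Completeness of LP Hierarchies\\ for Linear Codes, and Its Limits}
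\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q^k$ be the size of a largest linear code over $\F_q$ of blocklength $n$ and distance $d$. The linear programming hierarchies of Coregliano, Jeronimo and Jones and of Loyfer and Linial are known to compute $q^k$ exactly at level $n$, and it was suggested that level $O(k)$ might be enough.

In this work, we prove that both hierarchies are exact at level $n-d+1$, which is optimal whenever $d>qn/(q+1)$. The Loyfer--Linial hierarchy is also exact at level $n-k$, which is optimal up to an additive constant, and the other hierarchy is exact at level $2(n-k)+4$. For binary codes of relative distance $(1-\epsilon)/2$, the Loyfer--Linial hierarchy is exact at level $2\epsilon n+O_\epsilon(\log n)$.

We refute the $O(k)$ suggestion: no level depending only on $k$ makes either hierarchy exact. The Loyfer--Linial hierarchy can need $2^{\Omega(k)}$ levels even to come within a factor of two, and at level $o(n)$ it never improves the rate given by Delsarte's LP.
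\end{abstract}

\section{Introduction}

A linear code is a subspace of $\F_q^n$, and its distance is the least Hamming weight of a nonzero codeword. The largest size $A_q^\Lin(n,d)$ of a linear code of distance at least $d$ is not known, even on the exponential scale. Throughout the paper $1\le d\le n$ and
\[
  k\coloneqq\log_q A_q^\Lin(n,d).
\]

For binary codes of constant relative distance, the best lower bound on the rate is the Gilbert--Varshamov (GV) bound \cite{G52,V57}. The classical upper bounds of McEliece, Rodemich, Rumsey and Welch \cite{MRRW77} come from Delsarte's linear program (LP) \cite{Del73}. They were improved in 2026 \cite{OAI26,AG26,GJL26}, and Salmon \cite{Sal26} then determined the exact rate of the binary Delsarte LP. That rate lies strictly above the GV bound \cite{Sam01,NS05}, which motivates the study of stronger relaxations.

Two hierarchies of LPs strengthen Delsarte's by using linearity. The Krawtchouk hierarchy of Coregliano, Jeronimo and Jones \cite{CJJ22}, whose level $\ell$ we denote by $\KLP_\ell$, bounds $q^{k\ell}$ from above. The partial Krawtchouk hierarchy $\PKLP_\ell$ of Loyfer and Linial \cite{LL23} has more constraints and bounds $q^k$ itself. Both start with Delsarte's LP at $\ell=1$. We call a level \emph{exact} if its value is $q^{k\ell}$ or $q^k$, respectively. After the approximate completeness of $\KLP_\ell$ at level $O(n^2)$ in \cite{CJJ22}, the following was shown.

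\begin{theorem}[\cite{CJJ23}]\label{thm:old}
For $\ell\ge n$, both $\KLP_\ell$ and $\PKLP_\ell$ are exact, and the polytope of $\PKLP_\ell$ is integral.
\end{theorem}

Coregliano, Jeronimo, Jones, Linial and Loyfer \cite{CJJLL26} gave a proof of completeness through the dual LP, again for $\ell\ge n$. To our knowledge, no smaller level was known to suffice in general. The conclusion of \cite{CJJ23} raises the possibility that level $O(k)$ does.

Our first result gives three bounds on the level, suited to different distances.

\begin{theorem}\label{thm:upper}
Let $q$ be a prime power and $\ell\ge1$.
\begin{enumerate}
\item If $\ell\ge n-d+1$, then $\KLP_\ell$ and $\PKLP_\ell$ are exact.
\item If $\ell\ge n-k$, then $\PKLP_\ell$ is exact. If $\ell\ge 2(n-k)+4$, then $\KLP_\ell$ is exact.
\item Let $b\coloneqq n-\frac{q}{q-1}d$ and $\lambda\coloneqq4n\ln(3qn)$. If $b\ge\sqrt\lambda$ and $\ell\ge 2b+\lambda/b$, then $\PKLP_\ell$ is exact.
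\end{enumerate}
\end{theorem}

The GV bound turns (ii) into the level $O(d\log n)$ for both hierarchies, which is logarithmic for constant $d$. For binary codes, (i) and (ii) together show that $\PKLP_\ell$ is exact for $\ell\ge0.78n+1$ and $\KLP_\ell$ for $\ell\ge 0.91n+4$, whatever the distance (split at $d=0.22n$ and $d=0.09n$). For binary codes with $d=(1-\epsilon)n/2$, the level in (iii) is $2\epsilon n+O_\epsilon(\log n)$.

Our second result shows that these bounds cannot be improved much in general. Let $n_q(j,d)$ be the least blocklength of a linear code of dimension $j$ and distance at least $d$.

\begin{theorem}\label{thm:lower}
Neither $\KLP_\ell$ nor $\PKLP_\ell$ is exact in the following cases.
\begin{enumerate}
\item $\ell\le n-n_q(k,d)$.
\item $q=2$, $d=3$, $2^{r-1}\le n<5\cdot2^{r-3}$ and $\ell\le r-6$. In this case $n-k=r$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:conj}
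If $d>qn/(q+1)$, then each hierarchy is exact at level $\ell$ if and only if $\ell\ge n-d+1$. Moreover, for every $q$ and every prescribed value of $k\ge1$, there are pairs $(n,d)$ with $n$ arbitrarily large for which neither hierarchy is exact at any level $\ell\le n/q^{k+1}$.
\end{corollary}

So the $O(k)$ suggestion is false, as is its analogue with any other function of $k$. The bound $n-k$ is tight up to an additive $5$, and the bound $2(n-k)+4$ up to a factor $2+o(1)$. The bound in Theorem~\ref{thm:upper}(iii) is tight up to a factor $O(\log^2n)$ at the low end of its range (Remark~\ref{rem:tight}). For integrality we determine the threshold for all parameters.

\begin{theorem}\label{thm:integral}
For $\ell\ge2$, the polytope of $\PKLP_\ell$ is integral if and only if $\ell\ge n-d+1$.
\end{theorem}

Since $k$ is an integer, one might hope that $O(k)$ levels at least determine it after rounding. For $\PKLP$ this fails as well.

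\begin{theorem}\label{thm:slow}
\leavevmode
\begin{enumerate}
\item For all $q,n,d,\ell$, we have $\val(\PKLP_\ell)\ge q^{-\ell}\val(\PKLP_1)$.
\item Let $q=2$. There are a constant $c>0$ and infinitely many pairs $(n,d)$ such that $2^k\le4n$, while $\val(\PKLP_\ell)\ge cn^{4/3}/\ell^3$ for all $\ell\le n^{1/9}$.
\end{enumerate}
\end{theorem}

By (ii), approximating $2^k$ within a factor of two can take $2^{\Omega(k)}$ levels. By (i), no level $o(n)$ of $\PKLP$ improves the asymptotic rate of Delsarte's LP. Both statements concern the objective function of \cite{LL23,CJJ23}. They do not apply to the variant in \cite{CJJLL26}, which combines the constraints of $\PKLP$ with the objective of $\KLP$.

\paragraph{Proof Outline.}
We use the pseudoprobabilities of \cite{CJJ23} throughout. The proofs of exactness in \cite{CJJ23,CJJLL26} first relax the distance constraints to the requirement that codes have dimension at most $k$. Our gains come from keeping them.

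For level $n-d+1$, we use that no codeword is supported on $d-1$ coordinates. For $\KLP$ this is combined with a rank-metric code, in the manner of Delsarte's code--anticode bound. For level $n-k$, we read the Fourier transform of a solution as a distribution on $\ell$-tuples of dual codewords. The distance constraints let us condition these words, one at a time, to be linearly independent, without changing the objective. Near relative distance $1-1/q$, Plotkin's averaging argument shows that only small subspaces can have negative pseudoprobability, and a random shortening bounds their total mass.

The lower bounds in Theorem~\ref{thm:lower} perturb the uniform distribution on optimal codes. For $d=3$, the perturbation is a ``Hamming code'' whose number of syndromes is not a power of two. Evaluating a counting formula outside its combinatorial range is an idea familiar from the critical problem of Crapo and Rota \cite{CR70} and from Grigoriev's knapsack lower bound \cite{Gri01}. Theorem~\ref{thm:slow} uses solutions supported on codes of dimension at most one.

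\section{Preliminaries}

Let $V\coloneqq\F_q^n$ with the standard bilinear form, and let $\theta\coloneqq1-1/q$. We write $S\le T$ for inclusion of subspaces and $|x|$ for Hamming weight. A word $x$ is \emph{short} if $0<|x|<d$. A subspace is \emph{valid} if it contains no short word, and an \emph{optimal code} is a valid subspace of dimension $k$. An \emph{information set} of a code $S$ is a set $I$ of coordinates such that restriction $S\to\F_q^I$ is bijective. Averaging the weight over a valid $S$ gives Plotkin's inequality
\begin{equation}\label{eq:plotkin}
  |\supp S|\ge\frac d\theta\Bigl(1-\frac1{|S|}\Bigr).
\end{equation}
The M\"obius function of the subspace lattice is $\mu(S,T)=(-1)^tq^{\binom t2}$ for $S\le T$, where $t=\dim(T/S)$. Gaussian binomials satisfy $\qbin it\le4q^{t(i-t)}$.

We identify a tuple in $V^j$ with the matrix having those rows. Fix a nontrivial additive character $\psi$ of $\F_q$, and put $\chi_\alpha(X)\coloneqq\psi(\sum_i\alpha_i\cdot x_i)$. For $f\colon V^\ell\to\mathbb R$ and $0\le t\le\ell$, the partial Fourier transform is
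\[
  \cF_tf(Y,\alpha)\coloneqq\sum_{X\in V^{\ell-t}}f(Y,X)\chi_\alpha(X)
  \qquad(Y\in V^t,\ \alpha\in V^{\ell-t}).
\]
Thus $\cF_\ell f=f$, and $\widehat f\coloneqq\cF_0f$ is the full transform. Figure~\ref{fig:lp} gives the two programs. The span invariance constraint is not part of the original $\KLP_\ell$, but averaging over $\GL_\ell(\F_q)$ imposes it without changing the value \cite{CJJ23}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.92\textwidth}
\small
\begin{align*}
\max\quad&\textstyle\sum_{X\in V^\ell}f(X)&&\text{for }\KLP_\ell\\
\max\quad&\textstyle\sum_{x\in V}f(x,0,\dots,0)&&\text{for }\PKLP_\ell\\
\text{s.t.}\quad&f(0)=1&&&&\text{(Normalization)}\\
&f(X)=0&&\text{if $\Span X$ is not valid}&&\text{(Distance)}\\
&f(X)=f(X')&&\text{if }\Span X=\Span X'&&\text{(Span invariance)}\\
&f\ge0,\quad\widehat f\ge0&&&&\text{(Nonnegativity, Fourier)}\\
&\cF_tf\ge0&&0<t<\ell,\text{ in $\PKLP_\ell$ only}&&\text{(Partial Fourier)}
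\end{align*}
\end{minipage}}
\caption{Level $\ell$ of the two hierarchies.}\label{fig:lp}
\end{figure}

Each valid $C$ gives the \emph{true solution} $\one_{C^\ell}$, so the two values are at least $q^{k\ell}$ and $q^k$. The polytope is \emph{integral} if every feasible solution is a convex combination of true solutions. The next lemma is the pseudoprobability formulation of \cite{CJJ23}, stated for an arbitrary level.

\begin{lemma}\label{lem:pseudo}
Every span invariant $f$ can be written uniquely as $f=\sum_S\pP[S]\one_{S^\ell}$ with real coefficients supported on $\dim S\le\ell$. If $f$ satisfies the distance constraints, then $\pP$ is supported on valid subspaces.

For any expansion of this form, with or without the restriction on dimensions, $f(0)=\sum_S\pP[S]$, the two objectives are $\sum_S|S|^\ell\pP[S]$ and $\sum_S|S|\pP[S]$, and
\begin{equation}\label{eq:partial}
  \cF_tf(Y,\alpha)=\sum_{\Span Y\le S\le(\Span\alpha)^\perp}|S|^{\ell-t}\pP[S].
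\end{equation}
In particular, every feasible solution of $\PKLP_\ell$ satisfies
\begin{equation}\label{eq:interval}
  \sum_{T\le S\le U}|S|^c\,\pP[S]\ge0
  \qquad\text{whenever }\codim U\le c\le\ell-\dim T.
\end{equation}
\end{lemma}

\begin{proof}
Let $f_T$ be the value of $f$ on tuples spanning $T$. The expansion says $f_T=\sum_{S\ge T}\pP[S]$, which by M\"obius inversion is equivalent to $\pP[S]=\sum_{T\ge S,\,\dim T\le\ell}\mu(S,T)f_T$. If $S$ is not valid, then neither is any $T\ge S$, so $\pP[S]=0$. The formulas follow by linearity, since $\sum_{x\in S}\psi(u\cdot x)=|S|\one[u\perp S]$. For \eqref{eq:interval}, take $t=\ell-c$, let $Y$ span $T$ and let $\alpha$ span $U^\perp$.
\end{proof}

For a true solution, the normalized Fourier transform is the law of $\ell$ independent uniform words of the dual code. The following properties of this law hold for all feasible solutions.

\begin{lemma}\label{lem:dual}
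Let $f$ be feasible for $\KLP_\ell$. Then $\nu\coloneqq q^{-n\ell}\widehat f$ is a span invariant probability distribution on tuples $\alpha\in V^\ell$, and
\begin{equation}\label{eq:objectives}
  \sum_Xf(X)=q^{n\ell}\nu(0),\qquad\sum_xf(x,0,\dots,0)=q^n\Pr_\nu[\alpha_1=0].
\end{equation}
For every short word $e$ and every $j$, the element $\alpha_j\cdot e$ is uniform in $\F_q$ and independent of $(\alpha_i)_{i\ne j}$.
\end{lemma}

\begin{proof}
Fourier inversion gives $\sum_\alpha\nu(\alpha)\chi_\alpha(X)=f(-X)=f(X)$. This yields $\sum_\alpha\nu(\alpha)=1$ and \eqref{eq:objectives}. Span invariance is $\GL_\ell(\F_q)$-invariance, which the Fourier transform preserves. For $c\ne0$, the distance constraints give $f(X)=0$ whenever $x_j=ce$, whatever the other rows are. Inverting the transform in those rows shows that $\psi(c\,\alpha_j\cdot e)$ has conditional expectation zero given $(\alpha_i)_{i\ne j}$.
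\end{proof}

\section{Earlier Completeness of the Krawtchouk LP Hierarchy}

In this section, we prove the statements about $\KLP_\ell$ in Theorem~\ref{thm:upper}.

\subsection{A Rank-Metric Certificate}

We use the existence of maximum rank distance codes \cite{Del78,Gab85}: for $k\le m\le\ell$, there is an $\F_q$-subspace $M\le\F_q^{\ell\times m}$ of dimension $\ell(m-k)$ whose nonzero matrices all have rank greater than $k$.

\begin{proposition}
If $\ell\ge n-d+1$, then $\val(\KLP_\ell)=q^{k\ell}$.
\end{proposition}

\begin{proof}
Let $m\coloneqq n-d+1$, so that $k\le m$ by the Singleton bound. Let $D\le V^\ell$ consist of the matrices whose first $m$ columns form an element of $M$. It has codimension $k\ell$. A nonzero $X\in D$ either has rank greater than $k$, or vanishes on the first $m$ columns and hence has a short row. In both cases $f(X)=0$ for every feasible $f$. By Poisson summation,
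\[
  \sum_Xf(X)=\widehat f(0)\le\sum_{\alpha\in D^\perp}\widehat f(\alpha)=|D^\perp|\sum_{X\in D}f(X)=q^{k\ell}.\qedhere
\]
\end{proof}

\subsection{Pseudoprobabilities of the Dual Code}

We now apply M\"obius inversion to $\nu$ instead of $f$. A code of codimension less than $n-k$ cannot be valid, so dual codes of such small dimension ought to have weight zero. The level $\ell$ constraints do not quite force this, but they bound these weights by the mass of full-rank tuples. That mass has a high cost in the objective.

\begin{proposition}
If $\ell\ge2(n-k)+4$, then $\val(\KLP_\ell)=q^{k\ell}$.
\end{proposition}

\begin{proof}
Let $r\coloneqq n-k$. By \eqref{eq:objectives}, we must show that $\nu(0)\le q^{-r\ell}$, so we may assume $r\ge1$. Write $\nu_W$ for the value of $\nu$ at a tuple spanning $W$, and put $B_i\coloneqq\sum_{\dim W=i}\nu_W\ge0$. All subspaces in this proof have dimension at most $\ell$. Expand
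\[
  \nu=\sum_Dp_D\one_{D^\ell},\qquad p_D=\sum_{W\ge D}\mu(D,W)\nu_W .
\]
Then $\sum_D|D|^\ell p_D=1$ and $\sum_Dp_D=\nu(0)$, so
\begin{equation}\label{eq:split}
  1-q^{r\ell}\nu(0)\ge\sum_{\dim D>r}\bigl(|D|^\ell-q^{r\ell}\bigr)p_D-q^{r\ell}\sum_{\dim D<r}|p_D|.
\end{equation}

\begin{claim}\label{clm:small}
We have $\sum_{\dim W<r}|p_W|\le3q^{\ell(\ell+1)/2}B_\ell$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:small}]
Let $e$ be short and $W\le e^\perp$. If $\dim W<\ell$, choose $\alpha_1,\dots,\alpha_{\ell-1}$ spanning $W$. Lemma~\ref{lem:dual} gives
\[
  0=\sum_{u\in V}\nu(\alpha_1,\dots,\alpha_{\ell-1},u)\psi(u\cdot e)=\sum_{W\le D\le e^\perp}|D|p_D .
\]
If $\dim W=\ell$, the last sum equals $q^\ell\nu_W$. M\"obius inversion inside $e^\perp$ therefore yields
\[
  |W|p_W=q^\ell\sum_{W\le D\le e^\perp,\ \dim D=\ell}\mu(W,D)\nu_D .
\]
If $\dim W<r$, then $\dim W^\perp>k$, so some short $e$ satisfies $W\le e^\perp$. With $t\coloneqq\ell-\dim W$, we obtain $|p_W|\le q^{\binom{t+1}2}\sum_{D\ge W,\,\dim D=\ell}\nu_D$. Summing over $W$ and using the $q$-binomial theorem,
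\[
  \sum_{\dim W<r}|p_W|\le B_\ell\sum_{t=0}^\ell q^{\binom{t+1}2}\qbin\ell t=B_\ell\prod_{a=1}^\ell(1+q^a)\le3q^{\ell(\ell+1)/2}B_\ell.\qedhere
\]
\end{proof}

Substituting the formula for $p_D$, the first sum in \eqref{eq:split} becomes $\sum_{i=r+1}^\ell c_iB_i$, where
\[
  c_i=\sum_{t=0}^{i-r-1}(-1)^t\tau_t,\qquad\tau_t=q^{\binom t2}\qbin it\bigl(q^{(i-t)\ell}-q^{r\ell}\bigr).
\]
Consecutive terms satisfy
\[
  \frac{\tau_{t+1}}{\tau_t}\le\frac{q^t(q^{i-t}-1)}{q^{t+1}-1}\,q^{-\ell}\le1-q^{-\ell}.
\]
Hence $c_i\ge q^{-\ell}\tau_0\ge0$, and in particular $c_\ell\ge\frac12q^{\ell^2-\ell}$. The right-hand side of \eqref{eq:split} is thus at least
\[
  B_\ell\,q^{r\ell+\ell(\ell+1)/2}\Bigl(\tfrac12q^{\ell(\ell-2r-3)/2}-3\Bigr).
\]
This is nonnegative, because $\ell\ge2r+4\ge6$ gives $\ell(\ell-2r-3)/2\ge3$.
\end{proof}

\section{Earlier Completeness of the Partial Krawtchouk LP Hierarchy}

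In this section, we prove the three bounds for $\PKLP_\ell$ in Theorem~\ref{thm:upper}.

\subsection{Integrality at Level \texorpdfstring{$n-d+1$}{n-d+1}}

\begin{proposition}\label{prop:int}
If $\ell\ge n-d+1$, then the polytope of $\PKLP_\ell$ is integral, and so $\val(\PKLP_\ell)=q^k$.
\end{proposition}

\begin{proof}
Let $K$ be the space of words supported on the last $d-1$ coordinates. It meets every valid subspace trivially. For valid $T$, put $U\coloneqq T+K$, so that $\dim T+\codim U=n-d+1$. A valid $S$ with $T\le S\le U$ satisfies $S=T+(S\cap K)=T$. Hence \eqref{eq:interval} gives $\pP[T]\ge0$, and $\pP$ is a probability distribution on valid subspaces.
\end{proof}

\subsection{A Conditioning Argument at Level \texorpdfstring{$n-k$}{n-k}}

The next proof does not use the partial Fourier constraints.

\begin{proposition}
If $\ell\ge n-k$, then $\val(\PKLP_\ell)=q^k$.
\end{proposition}

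\begin{proof}
Let $r\coloneqq n-k$, which we may assume to be positive, and draw $\alpha$ from the distribution $\nu$ of Lemma~\ref{lem:dual}. Let $Z$ be the event $\alpha_r=0$. By \eqref{eq:objectives} and symmetry, we must show that $\Pr[Z]\le q^{-r}$.

The orthogonal complement of fewer than $r$ vectors has dimension greater than $k$. So for $1\le j\le r$ we can choose a short word $e_j$ orthogonal to $\alpha_1,\dots,\alpha_{j-1}$, as a function of these rows. For $j<r$, let $E_j$ be the event $\alpha_j\cdot e_j\ne0$. By Lemma~\ref{lem:dual}, $E_j$ has probability $\theta$ conditionally on all rows other than $\alpha_j$. Those rows determine $Z$ and $E_1,\dots,E_{j-1}$. Let $E\coloneqq E_1\cap\dots\cap E_{r-1}$. Removing the events $E_{r-1},\dots,E_1$ in turn gives
\[
  \Pr[E]=\theta^{r-1},\qquad\Pr[Z\cap E]=\theta^{r-1}\Pr[Z].
\]
Thus $\Pr[Z]=\Pr[Z\mid E]$.

Now condition on values of $\alpha_1,\dots,\alpha_{r-1}$ for which $E$ holds. They are linearly independent, so their span $W$ has $q^{r-1}$ elements. Adding an element of $W$ to $\alpha_r$ does not change the span of $\alpha$, so $\alpha_r$ takes all values in $W$ with the same conditional probability. Moreover, $\alpha_r\in W$ implies $\alpha_r\cdot e_r=0$, an event of conditional probability $1/q$. The conditional probability of $Z$ is therefore at most $q^{-r}$.
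\end{proof}

\subsection{Distances Approaching the Plotkin Range}

Recall that $b=n-d/\theta$ and $\lambda=4n\ln(3qn)$.

\begin{proposition}
If $b\ge\sqrt\lambda$ and $\ell\ge2b+\lambda/b$, then $\val(\PKLP_\ell)=q^k$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:int}, we may assume $\ell\le n-d$. We will use that
\begin{equation}\label{eq:log}
  \log_qn+3\le2\ln(3qn)\le\lambda/(2b).
\end{equation}
Let $z(S)\coloneqq n-|\supp S|$. For valid $S$, inequality \eqref{eq:plotkin} reads
\begin{equation}\label{eq:zeros}
  z(S)\le b+(n-b)/|S|,\qquad\text{so that}\qquad z(S)\ge b+1\implies|S|\le n.
\end{equation}
The GV bound and Hoeffding's inequality give
\begin{equation}\label{eq:gv}
  q^k\ge\Pr[\mathrm{Bin}(n,\theta)<d]^{-1}\ge\exp(2\theta^2b^2/n)\ge(3qn)^2.
\end{equation}
Fix a feasible solution. Write $\pP^+$ and $\pP^-$ for the positive and negative parts of its pseudoprobabilities, which are supported on valid subspaces.

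\begin{claim}\label{clm:large}
If $T$ is valid and $|T|>qn$, then $\pP[T]\ge0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:large}]
Choose $T_0\le T$ maximal subject to $z(T_0)\ge b+1$; the zero subspace satisfies this condition. By \eqref{eq:zeros}, $|T_0|\le n$, so $u\coloneqq\dim(T/T_0)\ge2$. A coordinate vanishing on $T_0$ also vanishes at a uniform $v\in T\setminus T_0$ with probability at least $(q^{u-1}-1)/(q^u-1)\ge1/(q+1)$. By maximality, $z(T_0+\Span v)<b+1$ for all such $v$. Hence $z(T_0)<(q+1)(b+1)$.

Let $\sigma\coloneqq|\supp T_0|$. Since $\sigma<d/\theta$, we have $\sigma<d+\sigma/q<n$. We can therefore choose a set $J\supseteq\supp T_0$ of coordinates whose size is the largest integer below $d+\sigma/q$. Let $K$ be the space of words supported on $J$. For $v\in K\setminus T_0$, the average weight in $v+T_0$ is at most $\theta\sigma+|J|-\sigma<d$, so this coset contains a short word. It follows that $S\cap K=T_0$ for every valid $S\ge T_0$.

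Put $U\coloneqq T+K$. A valid $S$ with $T\le S\le U$ satisfies $S=T+(S\cap K)=T$. Furthermore,
\begin{align*}
  \dim T+\codim U=n-|J|+\dim T_0&\le\theta b+\frac{z(T_0)}q+1+\log_qn\\
  &\le2b+3+\log_qn\le\ell .
\end{align*}
The claim now follows from \eqref{eq:interval}.
\end{proof}

\begin{claim}\label{clm:neg}
If $T$ is valid and $|T|\le qn$, then
\[
  \pP^-[T]\le\sum_{S>T,\ |S|\le qn^2}(9qn)^{-\dim(S/T)}\,\pP^+[S].
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:neg}]
Let $m\coloneqq\lceil2b+\lambda/(2b)\rceil+1$. By \eqref{eq:log}, $m+\dim T\le\ell<n$. Let $I$ be a uniformly random set of $m$ coordinates, and let $K_I$ be the space of words vanishing on $I$. Apply \eqref{eq:interval} with $U=T+K_I$ and $c=m$, divide by $|T|^m$, and average over $I$. This gives
\begin{equation}\label{eq:avg}
  \pP^-[T]\le\sum_{S>T}|S/T|^m\Pr[S\le T+K_I]\,\pP^+[S].
\end{equation}
Fix a valid $S>T$ and let $s\coloneqq\dim(S/T)$. If $S\le T+K_I$, then one of the $|T|^s$ complements $R$ of $T$ in $S$ lies in $K_I$. This requires $z(R)\ge m\ge b+1$. In that case $|R|\le n$ by \eqref{eq:zeros}, so $|S|\le qn^2$. Also by \eqref{eq:zeros}, we have $q^s(z(R)-i)\le(n-i)+(q^s-1)(b-i)$, and so
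\[
  q^{sm}\Pr[R\le K_I]=\prod_{i=0}^{m-1}\frac{q^s(z(R)-i)}{n-i}\le\exp\Bigl((q^s-1)\sum_{i=0}^{m-1}\frac{b-i}{n-i}\Bigr).
\]
For either sign of $b-i$, we have $\frac{b-i}{n-i}\le\frac{b-i}{n-b}$. The last sum is therefore at most
\[
  -\frac m{n-b}\Bigl(\frac{m-1}2-b\Bigr)\le-\frac{2b}n\cdot\frac\lambda{4b}=-2\ln(3qn).
\]
As $q^s-1\ge s$, the coefficient of $\pP^+[S]$ in \eqref{eq:avg} is at most $(qn)^s(3qn)^{-2s}=(9qn)^{-s}$.
\end{proof}

A given $S$ has at most $4(qn)^s$ subspaces $T$ of codimension $s$ with $|T|\le qn$. By \eqref{eq:gv}, every $S$ with $|S|\le qn^2$ has dimension less than $k$. Since $\sum_{s\ge1}4\cdot9^{-s}=\frac12$, the two claims give
\[
  \sum_T\pP^-[T]\le\frac12\sum_{\dim S<k}\pP^+[S].
\]
Consequently,
\[
  q^k-\sum_S|S|\pP[S]=\sum_S(q^k-|S|)\pP[S]\ge\frac{q^k}2\sum_{\dim S<k}\pP^+[S]-q^k\sum_T\pP^-[T]\ge0.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:upper}.

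\section{On Levels That Are Not Exact}

A feasible solution of $\PKLP_\ell$ is also feasible for $\KLP_\ell$. To treat both hierarchies at once, we construct feasible solutions of $\PKLP_\ell$ at which both objectives are too large.

\subsection{Negative Mass on the Zero Code}

\begin{lemma}\label{lem:zero}
Let $1\le j\le k$ and $\ell\le n-n_q(j,d)$. Let $f_j$ be the average of $\one_{C^\ell}$ over all valid $C$ of dimension $j$. For all small $\eta>0$, the function $f\coloneqq(1+\eta)f_j-\eta\one_{\{0\}}$ is feasible for $\PKLP_\ell$.
\end{lemma}

\begin{proof}
Only the constraints $\cF_tf(Y,\alpha)\ge0$ need checking. By \eqref{eq:partial}, the negative term appears only when $Y=0$. The space $U\coloneqq(\Span\alpha)^\perp$ has dimension at least $n_q(j,d)$. Take an information set $I$ of $U$ and a $j$-dimensional code of distance at least $d$ in $\F_q^I$. Its preimage in $U$ is valid and has dimension $j$. Thus $\cF_tf_j(0,\alpha)>0$ for each of the finitely many pairs $(t,\alpha)$, and every small $\eta$ works.
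\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
For $j=k$, the solution of Lemma~\ref{lem:zero} has objectives $q^{k\ell}+\eta(q^{k\ell}-1)$ and $q^k+\eta(q^k-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
One direction is Proposition~\ref{prop:int}. For the other, let $2\le\ell\le n-d$ and apply Lemma~\ref{lem:zero} with $j=1$, noting that $n_q(1,d)=d$. The resulting $f$ vanishes on tuples of rank two. If it were a convex combination of true solutions, all the codes involved would have dimension at most one. Since $f$ has $\pP[\{0\}]=-\eta$, this would contradict the uniqueness in Lemma~\ref{lem:pseudo}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
If $d>qn/(q+1)$, then \eqref{eq:plotkin} rules out valid subspaces of dimension two. So $k=1$, and Theorems~\ref{thm:upper}(i) and~\ref{thm:lower}(i) give complementary ranges of $\ell$.

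For the second assertion, fix $k$ and let $d\coloneqq sq^k$ with $s$ large. Repeated simplex codes attain \eqref{eq:plotkin} in dimensions $k$ and $k+1$, so
\[
  n_q(k+1,d)=s\,\frac{q^{k+1}-1}{q-1},\qquad n_q(k,d)=n_q(k+1,d)-s.
\]
For $n\coloneqq n_q(k+1,d)-1$, the optimal dimension is $k$ and no level $\ell<s$ is exact. Finally, $s>n/q^{k+1}$.
\end{proof}

\begin{remark}\label{rem:tight}\upshape
Let $q=2$, let $d$ be large, and put $B\coloneqq4\sqrt{d\ln d}$. For $B\le n-2d\le2B$, Theorem~\ref{thm:upper}(iii) gives exactness at level $O(B)$. By \cite{NS09}, we have $2^k\le n|\Omega|$ whenever $\Omega$ induces a subgraph of the Hamming cube with largest eigenvalue at least $n-2d+1$. The spheres of radii $t-1$ and $t$ together have eigenvalue $\sqrt{t(n-t+1)}$, so some $t=O(\log n)$ qualifies and $k=O(\log^2n)$. As $n$ runs through this range, $k$ is nondecreasing, so it is constant on $\Omega(B/\log^2n)$ consecutive lengths. At the last of them, Theorem~\ref{thm:lower}(i) shows that $\Omega(B/\log^2n)$ levels are needed.
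\end{remark}

\subsection{A Pseudo-Hamming Code}

We now prove Theorem~\ref{thm:lower}(ii). Let $q=2$, $d=3$ and $2^{r-1}\le n<N_0\coloneqq5\cdot2^{r-3}$. The kernel of a binary matrix is valid exactly when its columns are distinct and nonzero, so $k=n-r$. We first show that a partial parity check matrix can be completed if its columns are spread out enough.

\begin{lemma}\label{lem:extend}
Let $T$ be valid of dimension $t$. Let $A$ be a $c\times n$ matrix with $T\le\ker A$ and $c+t\le r-6$. Suppose that no vector occurs more than $N_0/2^c$ times as a column of $A$. Then some optimal code $C$ satisfies $T\le C\le\ker A$.
\end{lemma}

\begin{proof}
Let $R\coloneqq2^{r-c-2}\ge2^{t+4}$, so that $N_0/2^c=5R/2$. We extend the columns $a_i$ of $A$ to distinct nonzero columns $(a_i,g_i,y_i)$, with a \emph{tag} $g_i\in\F_2^2$ and $y_i\in\F_2^{r-c-2}$, so that the new rows are orthogonal to $T$. The kernel of the resulting $r\times n$ matrix is then the required code.

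For $j=1,\dots,4$, let $I_j$ be an information set of the restriction of $T$ to the complement of $I_1\cup\dots\cup I_{j-1}$. Each has at most $t$ elements. Put $I\coloneqq I_1\cup I_2\cup I_3$. A nonzero word of $T$ is either supported in $I$ or nonzero on each of $I_1,I_2,I_3$. In both cases it has weight at least three on $I$.

We choose the tags first. Set $g_i\coloneqq0$ on $I$. Outside $I\cup I_4$, distribute the three nonzero tags as evenly as possible among the coordinates with each given value of $a_i$. Since $I_4$ is an information set for the restriction of $T$ to the complement of $I$, the tags on $I_4$ can be chosen to make both tag rows orthogonal to $T$. Each pair $(a,g)$ with $g\ne0$ now occurs at most $\lceil5R/6\rceil+t\le R$ times, and at most $t<R$ coordinates outside $I$ have tag zero. We can therefore choose $y_i$ for $i\notin I$ so that the columns outside $I$ are distinct and nonzero.

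Finally, choose $(y_i)_{i\in I}$ uniformly among the assignments making the remaining rows orthogonal to $T$. Such assignments exist because $I\supseteq I_1$. On $I$, these rows are independent, and each is uniform in a coset of $(T|_I)^\perp$. As $T|_I$ has no word of weight one or two, the vectors $y_i$ and $y_i+y_j$ are uniform for distinct $i,j\in I$. A column in $I$ has tag zero, so it can only coincide with a column in $I\cup I_4$. The probability that some column is zero or repeated is thus at most
\[
  \frac1R\Bigl(3t+\binom{3t}2+3t^2\Bigr)\le\frac{9t^2}{2^{t+4}}<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Write $(x)_j\coloneqq x(x-1)\cdots(x-j+1)$. For $\alpha\in V^\ell$ and $z\in\F_2^\ell$, let $n_z(\alpha)$ be the number of columns of $\alpha$ equal to $z$. Define rational functions of a parameter $N$ by
\begin{equation}\label{eq:nuN}
  \nu_N(\alpha)\coloneqq\frac1{N^\ell(N-1)_n}\sum_E\ \prod_{i=0}^{\dim E-1}(N-2^i)\prod_{z\in E}\Bigl(\frac N{|E|}-\one[z=0]\Bigr)_{n_z(\alpha)},
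\end{equation}
where $E$ ranges over the subspaces of $\F_2^\ell$ containing all columns of $\alpha$. Put $h_N(X)\coloneqq\sum_\alpha\nu_N(\alpha)\chi_\alpha(X)$. Both $\nu_N$ and $h_N$ are $\GL_\ell(\F_2)$-invariant.

Suppose first that $N=2^\rho$ with $\rho$ large. Let $H$ be a uniform $\rho\times n$ matrix with distinct nonzero columns, and let $\Lambda$ be an independent uniform $\ell\times\rho$ matrix. Conditioning on the image $E$ of $\Lambda$ shows that $\nu_N$ is the law of $\Lambda H$. Hence $h_N(X)=\Pr[\Span X\le\ker H]$, and
\[
  h_N(0)=1,\qquad h_N(X)=0\ \text{ if $\Span X$ is not valid},
\]
\[
  \sum_{\alpha:\,\alpha_1=0}\nu_N(\alpha)=\frac1N+\Bigl(1-\frac1N\Bigr)\frac{(N/2-1)_n}{(N-1)_n}.
\]
These identities between rational functions hold for infinitely many $N$, so they also hold at $N=N_0>n$.

From now on let $N=N_0$. Since $\ell\le r-6$, every $N/|E|$ is a positive integer, so all terms in \eqref{eq:nuN} are nonnegative. The term $E=\{0\}$ gives $\nu_N(0)\ge N^{-\ell}$. The identities \eqref{eq:objectives} use only Fourier inversion, so the objectives of $h_N$ are at least $(2^n/N)^\ell$ and $2^n/N$. These exceed $2^{k\ell}$ and $2^k$, because $N<2^r$.

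Let $f_k$ be the average of the true solutions over all optimal codes. We claim that
\begin{equation}\label{eq:support}
  \cF_th_N(Y,\alpha)\ne0\implies\cF_tf_k(Y,\alpha)>0\qquad(0\le t\le\ell).
\end{equation}
Given this, $(1-\eta)f_k+\eta h_N$ is feasible for $\PKLP_\ell$ for small $\eta>0$, and the theorem follows.

Assume $\cF_th_N(Y,\alpha)\ne0$. By Lemma~\ref{lem:pseudo}, $T\coloneqq\Span Y$ is valid and orthogonal to the rows of $\alpha$. Also,
\[
  \cF_th_N(Y,\alpha)=2^{n(\ell-t)}\sum_{\beta\in V^t}\nu_N(\beta,\alpha)\chi_\beta(Y),
\]
so $\nu_N(\beta,\alpha)>0$ for some $\beta$. By \eqref{eq:nuN}, the columns of $(\beta,\alpha)$ lie in a subspace $E$, and each occurs at most $N/|E|$ times. Let $c$ be the rank of $\alpha$. The projection $E'$ of $E$ to the last $\ell-t$ coordinates has at least $2^c$ elements, and its fibers have size $|E|/|E'|$. Thus each column of $\alpha$ occurs at most $N/2^c$ times. The same is true of a matrix $A$ whose rows form a basis of $\Span\alpha$. Since $c+\dim T\le\ell\le r-6$, Lemma~\ref{lem:extend} gives an optimal code between $T$ and $(\Span\alpha)^\perp$. By \eqref{eq:partial}, this proves \eqref{eq:support}.
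\end{proof}

\section{On Approximate Completeness}

In this section, we prove Theorem~\ref{thm:slow}. For a distribution $\pi$ on $V$ that is invariant under nonzero scalars, write $\widehat\pi(u)\coloneqq\sum_v\pi(v)\psi(u\cdot v)$, which is real.

\begin{lemma}\label{lem:rankone}
Let $\pi$ be such a distribution, supported on words of weight at least $d$, and let $\kappa>0$. If $\sum_{u\in W\setminus\{0\}}\widehat\pi(u)\ge-1/\kappa$ for every $W\le V$ of dimension at most $\ell$, then $\val(\PKLP_\ell)\ge1+(q-1)\kappa$.
\end{lemma}

\begin{proof}
Set $\pP[\{0\}]\coloneqq1-\kappa$, set $\pP[S]\coloneqq\kappa\,\pi(S)$ for one-dimensional $S$, and give all other subspaces weight zero. The objective is $1+(q-1)\kappa$. For $Y\ne0$, all terms in \eqref{eq:partial} are nonnegative. For $Y=0$ and $W\coloneqq\Span\alpha$, the sum is
\[
  1-\kappa+\kappa q^{\ell-t}\pi(W^\perp)\ge1-\kappa+\kappa|W|\pi(W^\perp)=1+\kappa\sum_{u\in W\setminus\{0\}}\widehat\pi(u)\ge0.\qedhere
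\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}(i)]
Let $A\coloneqq\val(\PKLP_1)$, and write an optimum level one solution as $\one_{\{0\}}+(A-1)\pi$. Its Fourier constraints say that $\widehat\pi\ge-1/(A-1)$. Lemma~\ref{lem:rankone} applies with $\kappa=(A-1)/(q^\ell-1)$, and $1+(q-1)\kappa\ge A/q^\ell$.
\end{proof}

For part (ii), let $q=2$, let $s$ be a large multiple of $4$, and put
\[
  n\coloneqq8s^3,\qquad d\coloneqq(n-s)/2 .
\]
The upper bound on codes that we need follows Balla's proof of a conjecture of Tiet\"av\"ainen \cite{Bal}. We include the short argument for linear codes.

\begin{lemma}\label{lem:balla}
For these parameters, $2^k\le4n$.
\end{lemma}

\begin{proof}
Let $C$ be valid of size $M$, and let $a\coloneqq s/n$. The unit vectors $v_x\coloneqq n^{-1/2}((-1)^{x_i})_{i\le n}$, for $x\in C$, have pairwise inner products at most $a$. Put $\rho_x\coloneqq\langle v_0,v_x\rangle$. Character sums over $C$ are nonnegative, so $\sum_x\rho_x\ge0$ and $\sum_x\rho_x^2\ge M/n$. It follows that
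\[
  G\coloneqq\sum_{\rho_x<0}|\rho_x|\le1+aM,\qquad Q\coloneqq\sum_{\rho_x<0}\rho_x^2\ge\frac Mn-1-a^2M .
\]
For $v\coloneqq\sum_{\rho_x<0}|\rho_x|v_x$, we have $Q^2=\langle v,v_0\rangle^2\le\|v\|^2\le Q+aG^2$. Hence $Q\le1+\sqrt a\,G$, and so
\[
  \frac Mn\bigl(1-na^2-na^{3/2}\bigr)\le2+\sqrt a .
\]
Here $na^{3/2}=8^{-1/2}$, while $na^2$ and $a$ tend to zero. Thus $M\le4n$ for large $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}(ii)]
Call $y=1-2w/n$ the \emph{bias} of the weight $w$. The weights $d$ and $n/2+8s^2$ are both even, and their biases are $y_0=1/(8s^2)$ and $y_1=-2/s$. Let $\pi$ choose a uniform word of the second weight with probability $p\coloneqq1/(32s)$, and a uniform word of the first weight otherwise. For $|u|=i$,
\[
  \widehat\pi(u)=\widehat\pi_i\coloneqq(1-p)\phi_i(y_0)+p\,\phi_i(y_1),
\]
where the normalized Krawtchouk polynomials are given by $\phi_0=1$, $\phi_1=y$ and $(n-i)\phi_{i+1}=ny\phi_i-i\phi_{i-1}$. As both weights are even, $\widehat\pi_i=\widehat\pi_{n-i}$. Since $p|y_1|=y_0/2$ and $py_1^2=1/n$, and $\phi_2=(ny^2-1)/(n-1)$, we have $\widehat\pi_i\ge0$ for $i\le2$.

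Next we bound the other coefficients. For $j<i\le n/2$, the recurrence gives $|\phi_{j+1}|\le2|y||\phi_j|+(2i/n)|\phi_{j-1}|$. Induction on $j$ yields
\begin{equation}\label{eq:kraw}
  |\phi_i(y)|\le\bigl(2|y|+\sqrt{2i/n}\bigr)^i .
\end{equation}
We distinguish three ranges.
\begin{itemize}
\item For $3\le i\le s^{1/3}$, the base in \eqref{eq:kraw} is at most $s^{-4/3}$ at $y_0$ and at most $5/s$ at $y_1$. Hence $|\widehat\pi_i|\le s^{-i-1}+p(5/s)^i\le(5/s)^i/s$.
\item For $s^{1/3}<i\le n/1000$, the base is at most $1/10$ at both points, so $|\widehat\pi_i|\le10^{-s^{1/3}}$.
\item For $n/1000<i\le n/2$, Parseval's identity gives, for each of our two weights $w$,
\[
  \binom ni\phi_i(y)^2\le2^n\Big/\binom nw\le(n+1)2^{y^2n}\le(n+1)2^{32s}.
\]
So $|\widehat\pi_i|\le2^{-\Omega(n)}\le10^{-s^{1/3}}$.
\end{itemize}

Let $\dim W\le\ell\le n^{1/9}\le2s^{1/3}$. The span of $W$ and the all-ones word has dimension at most $\ell+1$. Restricting to an information set shows that it contains at most $(\ell+2)^i$ words of weight at most $i$. Thus at most $2(\ell+2)^i$ words $u\in W$ have $\min(|u|,n-|u|)=i$, and
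\[
  \sum_{u\in W\setminus\{0\}}\widehat\pi(u)\ge-\frac2s\sum_{i\ge3}\Bigl(\frac{5(\ell+2)}s\Bigr)^i-2^\ell\,10^{-s^{1/3}}\ge-\frac{C\ell^3}{s^4}
\]
for an absolute constant $C$. Lemma~\ref{lem:rankone} gives $\val(\PKLP_\ell)\ge s^4/(C\ell^3)=n^{4/3}/(16C\ell^3)$. Together with Lemma~\ref{lem:balla}, this proves the theorem.
\end{proof}

\section{Conclusion}

We proved that both hierarchies are exact at level $n-d+1$ and at level $O(n-k)$, and that no level bounded in terms of $k$ suffices. The threshold for exactness is now known precisely when $d>qn/(q+1)$. For $\PKLP$, it is also known up to an additive constant for infinitely many lengths at $d=3$, and the threshold for integrality is known for all parameters.

We have not determined the threshold for exactness at a fixed relative distance $\delta\in(0,1-1/q)$. Theorem~\ref{thm:slow}(i) gives a linear lower bound for $\PKLP$ wherever linear codes fall short of the Delsarte rate. This covers every $\delta\in(0,1/2)$ if the GV bound is tight for binary linear codes, but we have no unconditional linear lower bound in this range.

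Two questions remain for $\KLP$. We do not know whether the factor two in $2(n-k)+4$ is necessary. We also do not know whether $O(k)$ levels determine $k$ after rounding, since the solutions of Theorem~\ref{thm:slow} contribute too little to its objective. That theorem does show that an asymptotic improvement on Delsarte's LP at a sublinear level cannot come from the objective of $\PKLP$, which leaves the objective of $\KLP$ as the one to study.

\end{document}
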